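# Permutations avoiding a decreasing sequence of growing length

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\sigma$ be uniform among the permutations of $[n]$ with no decreasing subsequence longer than $d$. For fixed $d$, Hoffman, Rizzolo and Slivken showed that the $d$ increasing layers of $\sigma$ converge to a traceless Dyson Brownian bridge. We let $d$ depend on $n$ arbitrarily. Up to an additive $o(1)$, the best coupling with that bridge has error of order $\sqrt d\min(1,d/\sqrt n)$, so the approximation holds exactly when $d=o(n^{1/3})$. For $d\sim\alpha\sqrt n$ with $0<\alpha<2$ we compute the limiting permuton. If $d\to\infty$ and $\limsup d/\sqrt n<2$, the outer layers converge to the Airy line ensemble in finite-dimensional distributions.

## 1. Introduction

Let $\mathrm{Av}_n^d$ be the set of permutations of $[n]$ with no decreasing subsequence of length $d+1$. Each of them splits into $d$ increasing layers. Hoffman, Rizzolo and Slivken [HRS] proved that for fixed $d$ the layers of a uniform element converge to the eigenvalues of a traceless Hermitian Brownian bridge. Since a typical permutation has a longest decreasing subsequence of length about $2\sqrt n$, the constraint is felt for all $d$ up to that size. In this paper we find the exact range of $d$ in which the Dyson bridge describes the layers, and we find the limit shape beyond it.

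Most work on the shape of pattern-avoiding permutations concerns a fixed pattern. The case $d=2$ is treated in [HRS1]. Large deviations for monotone patterns are studied in [MP, BDFKM], and related permuton limits in [HS]. For $d\sim\alpha\sqrt n$, the exponential cost of the constraint is given in [DZ], and Romik [Ro] found the limit shape of the different class in which both monotone subsequences have length at most $\sqrt n$. We know of no earlier limit theorem for the graph of a uniform element of $\mathrm{Av}_n^d$ with $d\to\infty$.

The proof in [HRS] uses an approximate bijection with walks in a cone. We use an exact one, built from Fomin's growth diagrams [Kr]. The walks are Stembridge's rational tableaux [St], and a growth diagram bijection of this kind for alternating tableaux appears in [PRW], so we claim no novelty for the bijection. After Poissonization it produces non-intersecting walks with packed endpoints. When the rates of upward and downward jumps are equal, such walks appear in [AFM], and their limit shape is computed in the physics paper [PGA]. They are governed by orthogonal polynomials for the weight of [GW, BDJ].

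We also borrow two methods. Linear statistics are studied through recurrence matrices and their resolvents, as in [Ha, BD], and the edge is identified through Laplace transforms, as in [Ok].

## 2. Main results

Throughout, $d=d(n)\in[n]$ and $\sigma$ is uniform in $\mathrm{Av}_n^d$.

### 2.1 From permutations to paths

The layer $\mathcal L_l$ is the set of $i$ such that the longest decreasing subsequence ending at position $i$ has length $l$. Equivalently, the layers are obtained by repeatedly removing the left-to-right maxima. Let $P^l_\sigma$ interpolate linearly between $(0,0)$, $(1,0)$ and the points
$$\Big(\frac i{n+1},\frac{\sigma(i)-i}{\sqrt{2dn}}\Big),\qquad i\in\mathcal L_l .$$
We also use the staircase $h_l(i)=\max\{\sigma(k):k\le i,\ k\in\mathcal L_l\}$, with $\max\emptyset=0$.

Let $Z$ be a $d\times d$ Hermitian Brownian bridge on $[0,1]$, normalized by $\mathbb E|Z_{ij}(s)|^2=s(1-s)$ and then conditioned to be traceless. Let $\Lambda=(\Lambda_1\ge\dots\ge\Lambda_d)$ be its eigenvalue process, and put
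$$\|P_\sigma-\Lambda\|=\max_l\sup_s|P^l_\sigma(s)-\Lambda_l(s)|.$$

### 2.2 The range of the Dyson bridge

**Theorem 2.1.** *Let $\Delta_n=\sqrt d\,\min(1,d/\sqrt n)$. There is an absolute constant $C$ such that the following hold for every sequence $d(n)$.*

*(a) There are couplings with $\|P_\sigma-\Lambda\|\le C\Delta_n+o_P(1)$.*

*(b) Under all couplings, $\|P_\sigma-\Lambda\|\ge\Delta_n/10-o_P(1)$.*

*In particular, the distance can be made $o_P(1)$ if and only if $d=o(n^{1/3})$, and it can be made $o_P(\sqrt d)$ if and only if $d=o(\sqrt n)$.*

### 2.3 The limit shape

Put
$$T=\frac nd+\frac d4,\qquad b^2=\frac d{2T}=\frac{2d^2}{4n+d^2}.$$
Thus $b<1$ exactly when $d<2\sqrt n$. For $(x,y)\in[0,1]^2$ define the following functions of $t$:
$$A=1-bt,\qquad B=1-b/t,\qquad z=B/A,\qquad \xi=x/z+(1-y)z-AB. \tag{2.1}$$
For $(x,y)\in(0,1)^2$ and real $u$, the equation $\xi(t)=u$ is a quartic. Let $\phi(u)\in[0,\pi]$ be the smallest value of $|\arg z(t)|$ among its four roots. Let $\phi_*(x,y)=\phi(u_*)$, where $u_*$ solves
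$$\pi u_*+\int_{u_*}^\infty\phi(v)\,dv=0 .$$
If the solution is not unique, then $\phi=\pi$ at all solutions.

The permuton of $\sigma$ spreads mass $1/n$ uniformly over each cell $(i,\sigma(i))$ of the $n\times n$ grid in the unit square.

**Theorem 2.2.** *Suppose $d/\sqrt n\to\alpha\in[0,\infty]$. The permuton of $\sigma$ converges weakly in probability. The limit is the diagonal if $\alpha=0$ and Lebesgue measure if $\alpha\ge2$. If $0<\alpha<2$, it has density*
$$\frac1{\pi b^2(2-b^2)}\Big(\phi_*+\frac{\sin^2\phi_*}{\pi-\phi_*}\Big),\qquad\text{where } b^2=\frac{2\alpha^2}{4+\alpha^2}. \tag{2.2}$$

The bracket is read as $\pi$ when $\phi_*=\pi$.

### 2.4 The outer layers

For $b<t<1/b$ put
$$\kappa=\frac1{t+1/t-2b},\qquad \mathsf x(t)=\kappa tB^3,\qquad \mathsf y(t)=1-\kappa A^3/t. \tag{2.3}$$
This increasing curve runs from $(0,2b^2-b^4)$ to $((1-b^2)^2,1)$. The density (2.2) vanishes above it, because there $\xi\le0$ somewhere on $(b,1/b)$. Define
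$$\omega=\Big[\frac d2\Big(\frac3A+\frac3B-4\Big)\Big]^{1/3},\qquad S=\frac{n\,\omega\kappa A^2}{bT}.$$
Let $\mathcal A_1>\mathcal A_2>\cdots$ be the stationary Airy line ensemble [PrS, CH]. Its correlation kernel is
$$\int_{\mathbb R}(\mathbf 1_{v<0}-\mathbf 1_{\tau'<\tau})\,e^{(\tau'-\tau)v}\mathrm{Ai}(u-v)\mathrm{Ai}(u'-v)\,dv. \tag{2.4}$$

**Theorem 2.3.** *Suppose $d\to\infty$, and fix $t_0>0$ with $\limsup b<\min(t_0,1/t_0)$. Evaluate $\omega$ and $S$ at $t_0$. Then*
$$\frac{h_l\big(\lfloor n\,\mathsf x(t_0e^{\tau/\omega})\rfloor\big)-n\,\mathsf y(t_0e^{\tau/\omega})}{S}\ \longrightarrow\ \mathcal A_l(\tau)$$
*in the sense of finite-dimensional distributions in $(l,\tau)$.*

Here $\omega\asymp d^{1/3}$ and $S\asymp d^{1/3}\sqrt n$. There is no condition on how slowly $d$ grows.

### 2.5 Connection to previous results

The main theorem of [HRS] says that, for fixed $d$, $P_\sigma\to\Lambda$ in distribution in $C([0,1],\mathbb R^d)$. This is the case of bounded $d$ in Theorem 2.1(a), and we use it as an input. When $d\to\infty$, the process $\Lambda$ is within $o_P(1)$ of a deterministic profile. Theorem 2.1 then locates all the layers simultaneously, and Theorem 2.3 gives the random part of the outer ones.

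The case $\alpha\ge2$ of Theorem 2.2 is an easy consequence of [DZ]. We do not treat fluctuations when $d/\sqrt n\to2$, and we do not prove tightness in Theorem 2.3.

## 3. Outline

Section 4 introduces a Poissonized model. In Section 5 we attach a point of the Weyl chamber to every point of the square, in such a way that each up-right path carries a non-intersecting walk. Section 6 states four results about this walk. In Section 7 we remove the Poissonization and prove the three theorems.

The last two sections prove the results of Section 6. Section 8 represents the positions of the walkers by an explicit matrix with nonnegative off-diagonal entries, whose symbol is $T\xi$. Section 9 analyzes this matrix in three regimes.

## 4. Notation

Unless we say otherwise, $d\to\infty$ and $\limsup b<1$. Put $W=\sqrt{dT}$, so that $W\asymp\sqrt n$. Points of the plane are ordered coordinatewise. Let
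$$\mathsf F(v)=\frac1{2\pi}\int_v^2\sqrt{4-s^2}\,ds,$$
and define $\gamma_l\in[-2,2]$ by $\mathsf F(\gamma_l)=l/d$.

Write $\mathbb P_m$ for the uniform law on $\mathrm{Av}_m^d$, and $\mathsf u_m=|\mathrm{Av}_m^d|$. The *Poisson model* $\mathbb P$ is a Poisson process of intensity $T^2$ on $[0,1]^2$, conditioned to have no decreasing chain of $d+1$ points. In this model $n$ enters only through $T$, and it may be any real number. The number $N$ of points has law
$$\pi(m)\propto \mathsf u_mT^{2m}/m!^2 .$$
Given $N=m$, the permutation has law $\mathbb P_m$ and is independent of the two lists of coordinates, which are uniform order statistics.

## 5. From permutations to walks in the Weyl chamber

A *signature* is a nonincreasing vector in $\mathbb Z^d$. For $0\le i,j\le n$, let $\lambda(i,j)$ and $\mu(i,j)$ be the Robinson–Schensted shapes of
$$\{(k,\sigma(k)):k\le i,\ \sigma(k)>j\}\quad\text{and}\quad\{(k,\sigma(k)):k>i,\ \sigma(k)\le j\}.$$
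The number of rows of each shape is the length of the longest decreasing chain in that quadrant. Chains in the two quadrants can be concatenated, so there are at most $d$ rows in total. We may therefore define the signature
$$\nu(i,j)=(\lambda_1,\lambda_2,\dots,0,\dots,0,\dots,-\mu_2,-\mu_1).$$

**Lemma 5.1.** *Fix an up-right lattice path from $(0,0)$ to $(n,n)$. Reading $\nu$ along it is a bijection from $\mathrm{Av}_n^d$ to the walks on signatures from $0$ to $0$ that add $1$ to one entry at each right step and subtract $1$ from one entry at each up step.*

*Proof.* We use the following facts [Kr, Theorems 1 and 2]. Fillings of a Ferrers shape with at most one point in each row and column are in bijection with sequences of partitions along its border that begin and end at $\emptyset$ and obey this rule: each step either does nothing or changes one box, adding it if the step enlarges the rectangle cut out by the vertex and removing it otherwise. A change occurs exactly when the corresponding row or column is occupied. The partition at a vertex is the Robinson–Schensted shape of its rectangle.

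Apply this to the two Ferrers shapes on either side of the path. Permutations then correspond to pairs of sequences $(\lambda,\mu)$ in which exactly one partition changes at each step. At a right step $\lambda$ gains a box or $\mu$ loses one. At an up step $\lambda$ loses a box or $\mu$ gains one.

It remains to check that every decreasing chain lies in the two quadrants of a single vertex of the path. This is clear for a chain on one side of the path. Otherwise, let $k$ be its last index above the path and $k'$ its first index below. Let $R_i$ and $U_j$ be the times of the $i$th right step and the $j$th up step. Then
$$\max(R_k,U_{\sigma(k')})<\min(R_{k'},U_{\sigma(k)}),$$
and a vertex between these two times works. So a permutation is in $\mathrm{Av}_n^d$ exactly when $\lambda$ and $\mu$ have at most $d$ rows in total at every vertex. ∎

In particular, each $\nu_l(i,j)$ is nondecreasing in $i$ and nonincreasing in $j$. We refer to this as *monotonicity*. The northwest quadrant contains a decreasing chain of length $l$ exactly when it contains a point of layer $l$. Hence
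$$h_l(i)\le j\iff\nu_l(i,j)\le0,\qquad \#\{k\le i:\sigma(k)>j\}=\sum_l\nu_l(i,j)^+. \tag{5.1}$$
Reflection in the diagonal replaces $\nu_l(i,j)$ by $-\nu_{d+1-l}(j,i)$. Reflection in the antidiagonal replaces $\nu(i,j)$ by $\nu(n-j,n-i)$.

In the Poisson model, define $\nu(p)$ for $p=(x,y)\in[0,1]^2$ in the same way, and put $X_l=\nu_l+1-l$. Along an up-right path, the coordinates of the points give the jump times and Lemma 5.1 gives the jumps. Therefore $X$ is a system of $d$ independent walks, jumping up at rate $T\,dx$ and down at rate $T\,dy$, conditioned not to meet and to start and end at $(0,-1,\dots,1-d)$.

**Lemma 5.2.** *For $p\le p'$, the vector $\nu(p')-\nu(p)$ can be coupled with a copy $\nu^\circ$ of $\nu(p'-p)$ so that all its entries lie in $[\nu^\circ_d,\nu^\circ_1]$.*

*Proof.* Let $\chi_\nu$ be the irreducible characters of $U(d)$, let $[\nu]f$ be the coefficient of $\chi_\nu$ in $f$, and put
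$$f_p(g)=\exp(Tx\operatorname{Tr}g+Ty\operatorname{Tr}g^{-1}).$$
By Pieri's rule, the weight of going from $\nu$ at $p$ to $\nu'$ at $p'$ is $[\nu'](\chi_\nu f_{p'-p})$. Give the triple $(\nu,\nu^\circ,\nu')$ the nonnegative weight
$$[\nu]f_p\cdot[\nu^\circ]f_{p'-p}\cdot[\nu'](\chi_\nu\chi_{\nu^\circ})\cdot[0](\chi_{\nu'}f_{(1,1)-p'}).$$
Both marginals are as required. If the weight is nonzero, then $\nu'-\nu$ is a weight of the representation $\nu^\circ$. ∎

## 6. Results about the Poissonized walk

The following statements concern $\mathbb P$. They are proved in Section 9.

**Proposition 6.1.** *$(N-n)/\sqrt{dT/2}$ converges in law to a standard normal variable.*

**Proposition 6.2.** *There are absolute constants $b_0,C_0,C>0$ such that the following holds when $b\le b_0$. Put $\eta=C_0d+Wd^{-3/5}$ and $w(p)=W\sqrt{2(x+y)(2-x-y)}$. With probability $1-O(d^{-8})$,*
$$|\nu_l(p)-T(x-y)-\gamma_lw(p)/2|\le C\eta\qquad\text{for all }l\text{ and }p.$$

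**Proposition 6.3.** *Suppose $b$ has a limit in $(0,1)$. For $p\in(0,1)^2$, the quantity $T^{-2}\sum_l\nu_l(p)^+$ converges in probability to a constant $\mathcal M(p)$. In the sense of distributions,*
$$-\partial_x\partial_y\mathcal M=\frac1\pi\Big(\phi_*+\frac{\sin^2\phi_*}{\pi-\phi_*}\Big).$$

**Proposition 6.4.** *In the setting of Theorem 2.3, fix $\tau_1\le\dots\le\tau_m$, real numbers $c_a$ and indices $l_a$. Put $t_a=t_0e^{\tau_a/\omega}$. Suppose that $p_1\le\dots\le p_m$ and*
$$p_a=\big(\mathsf x(t_a),\ \mathsf y(t_a)+c_aS/n\big)+o(S/n).$$
*Then $\mathbb P(\nu_{l_a}(p_a)\le0\ \forall a)\to\mathbb P(\mathcal A_{l_a}(\tau_a)\le c_a\ \forall a)$.*

## 7. The scaling limits

### 7.1 Removing the Poissonization

Fix a lattice point $(i_0,j_0)$ and put $g=n-i_0-j_0$. Let $\mathcal E$ be an event for the walk along a given path from $(0,0)$ to $(i_0,j_0)$. Let $\mathcal E'$ be an event for the walk along a path from $(m-j_0,m-i_0)$ to $(m,m)$, with the same steps and the same condition for every $m$. Put $\theta(m)=\mathbb P_m(\mathcal E\cap\mathcal E')$. All of these data may depend on $n$.

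**Lemma 7.1.** *(a) If $g\ge3\sqrt n$, then $\theta(n)^2\le C\sum_{|m-n|\le\sqrt n}\pi(m)\theta(m)$.*

*(b) Suppose $g/\sqrt n\to\infty$. Suppose also that for every real $s$ we have $\mathbb E\,\theta(N)\to\theta_\infty$ in the Poisson model with parameter $n+s\sqrt{dT/2}$. Then $\theta(n)\to\theta_\infty$.*

*Proof.* Let $\mathsf U$ be the operator on $\ell^2(\text{signatures})$ that adds $1$ to an entry in all allowed ways. By Pieri's rule it is multiplication by the trace on class functions of $U(d)$, so it is normal. Put $\mathcal K=\mathsf U\mathsf U^*\ge0$. Then $\mathsf u_m=\langle\delta_0,\mathcal K^m\delta_0\rangle$, so $\mathsf r_m=\mathsf u_{m+1}/\mathsf u_m$ is nondecreasing. We claim that
$$\mathsf r_m=(n/T)^2(1+O(n^{-1/2}))\qquad\text{for }m=n+O(\sqrt n). \tag{7.1}$$
Let $R=\lceil2W\rceil$, and let $\pi',T'$ belong to the parameter $m+R$. By Proposition 6.1, $\pi'$ gives mass above $1/2$ to $[m,m+2R]$. So it cannot be nondecreasing on $[m,m+4R+1]$. Since
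$$\pi'(k+1)/\pi'(k)=T'^2\mathsf r_k/(k+1)^2,$$
the upper bound in (7.1) follows. The parameter $m-R$ gives the lower bound. It also follows that $\pi(m)\ge c/\sqrt n$ for $|m-n|\le\sqrt n$.

By Lemma 5.1,
$$\mathsf u_m\theta(m)=\langle f',\mathcal K^{m-i_0-j_0}f\rangle,$$
where $0\le f,f'\le\mathsf U^{i_0}\mathsf U^{*j_0}\delta_0$ entrywise and $f,f'$ do not depend on $m$. For $f''\in\{f,f',f+f'\}$ consider
$$m\mapsto\langle f'',\mathcal K^{m-i_0-j_0}f''\rangle\big/(\mathsf u_n\mathsf r_n^{m-n}).$$
This function is convex by the spectral theorem. It lies between $0$ and $4\mathsf u_m/(\mathsf u_n\mathsf r_n^{m-n})$, which is of order one on windows $m=n+O(\sqrt n)$ by (7.1). Its increments on a smaller window are therefore $O(n^{-1/2})$. Polarization and (7.1) give
$$|\theta(m+1)-\theta(m)|\le C_K/\sqrt n\qquad\text{if }|m-n|\le K\sqrt n\text{ and }g\ge(K+2)\sqrt n.$$
Thus $\theta(m)\ge\theta(n)/2$ for $|m-n|\le c\,\theta(n)\sqrt n$, which proves (a).

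In (b), the functions $s\mapsto\theta(\lfloor n+s\sqrt{dT/2}\rfloor)$ have bounded continuous subsequential limits, locally uniformly. By Proposition 6.1, the Gaussian convolution of any such limit is identically $\theta_\infty$. Gaussian convolution is injective on bounded continuous functions, so the limit equals $\theta_\infty$. ∎

### 7.2 Proof of Theorem 2.3

By (5.1) we must find the limit of $\mathbb P_n(\nu_{l_a}(i_a,j_a)\le0\ \forall a)$, where $(i_a,j_a)/n$ has the form in Proposition 6.4. These points form a chain after reordering, since $\mathsf x',\mathsf y'\asymp1$ and $S=o(n/\omega)$.

Call the chain *separated* if there is $(i_0,j_0)$ with $g/\sqrt n\to\infty$ such that each point is either $\le(i_0,j_0)$ or $\ge(n-j_0,n-i_0)$. In that case Lemma 7.1(b) applies, with the later points translated by $(m-n,m-n)$ under $\mathbb P_m$. To check its hypothesis, note that in the Poisson model these lattice points sit at $(i_a,j_a)/n+O_P(n^{-1/2})$. Changing the parameter by $O(\sqrt n)$ moves the curve (2.3) by $O(n^{-1/2})$. Since $\sqrt n=o(S)$, monotonicity traps our event, with probability tending to one, between two events covered by Proposition 6.4. They have the same limit. This proves the claim for separated chains.

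A single point whose distance from the antidiagonal is much larger than $\sqrt n$ is separated. By monotonicity the one-point statement therefore holds for every point. It follows that moving a point by $o(S)$ changes its event by a set of probability $o(1)$.

Finally choose integers $g'$ with $\sqrt n\ll g'\ll S$. Translate the points with $i_a+j_a\le n$ by $(-g',-g')$ and the others by $(g',g')$. The new chain is separated. ∎

### 7.3 Rigidity of the layers

**Lemma 7.2.** *There are absolute constants $c_0,C>0$ such that, if $d\to\infty$ and $d\le c_0\sqrt n$, then with $\mathbb P_n$-probability tending to one*
$$\max_l\sup_s\big|P_\sigma^l(s)-\gamma_l\sqrt{ds(1-s)}\big|\le C\big(d^{3/2}/\sqrt n+d^{-1/10}\big).$$

*Proof.* Put $q(i)=i(n-i)/n$, and consider the estimate
$$\Big|\nu_l(i,j)-\frac{i-j}d-\gamma_l\sqrt{2q\big(\tfrac{i+j}2\big)}\Big|\le C\eta\qquad\text{for all }l. \tag{7.2}$$
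Work first in the Poisson model, on the event $|N-n|\le\sqrt n$. By the Dvoretzky–Kiefer–Wolfowitz inequality, the $i$th smallest abscissa and ordinate are within $\eta/T$ of $i/n$ for all $i$, except with probability $O(e^{-cd^{4/5}})$. Also $T/n=1/d+d/(4n)$ and $W=\sqrt n+O(d)$. So Proposition 6.2 gives (7.2) at all points with $i+j\le n-3\sqrt n$, except with probability $O(d^{-8})$.

The points of this triangle on a line $j-i=\mathrm{const}$ lie on one up-right path. By Lemma 7.1(a), (7.2) holds at all of them with $\mathbb P_n$-probability $1-O(d^{-4})$. By reflection the same is true in the triangle $i+j\ge n+3\sqrt n$. Take a union bound over the lines $j-i=k\lceil d\eta\rceil$ with $|k|\le d$.

Now let $|j-i|\le\frac12\min(d^2\eta,n)$. Since $\sqrt n=o(d\eta)$, the point $(i,j)$ has a controlled point to its northwest and one to its southeast, both within distance $O(d\eta)$. Over this distance the approximation in (7.2) changes by $O(\eta)$. By monotonicity, (7.2) holds throughout the band.

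Put $G_l(i)=i+d\gamma_l\sqrt{2q(i)}$, and let $j$ be the integer nearest to $G_l(i)\pm Kd\eta$, where $K$ is a large constant. Then
$$|q(\tfrac{i+j}2)-q(i)|\le2d\sqrt{q(i)}+Kd\eta,$$
so the square roots differ by at most $2d+\sqrt{Kd\eta}=O(\sqrt K\,\eta)$. If $0\le j\le n$, then $(i,j)$ is in the band when $c_0$ is small, and (7.2) shows that $\nu_l(i,j)$ has sign $\mp$. If $j$ is outside $[0,n]$, the corresponding bound on $h_l(i)$ is trivial, because $-2d^2\le G_l\le n+2d^2$. By (5.1),
$$|h_l(i)-G_l(i)|\le Cd\eta\qquad\text{for all }i\text{ and }l.$$

Let $i<i'$ be consecutive elements of $\mathcal L_l\cup\{0,n+1\}$. The function $h_l$ is constant on $[i,i')$, while an increment of $G_l$ over length $k$ is at least $k-Cd\sqrt k$. Hence $i'-i\le Cd\eta$. On this interval $G_l(k)-k$ varies by at most $Cd\sqrt{d\eta}\le Cd\eta$. So the bound survives linear interpolation. Divide by $\sqrt{2dn}$. ∎

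### 7.4 Proof of Theorem 2.1

We may pass to subsequences. For constant $d$, part (a) is [HRS] with Skorokhod's representation, and part (b) is trivial. So let $d\to\infty$.

For each $d$, [HRS] provides a size $n(d)\ge d^4$ at which $P_\sigma$ and $\Lambda$ are within Prokhorov distance $1/d$. Lemma 7.2 along these sizes gives
$$\max_l\sup_s|\Lambda_l(s)-\gamma_l\sqrt{ds(1-s)}|\to0\quad\text{in probability}. \tag{7.3}$$
With Lemma 7.2, this proves (a) for $d\le c_0\sqrt n$. For larger $d$, use (7.3) and $|P^l_\sigma|\le\sqrt{n/(2d)}$.

If $d\ge\sqrt n$, then $|P^1_\sigma|\le\sqrt{d/2}$, whereas $\Lambda_1(1/2)\sim\sqrt d$. This proves (b) in that case.

Suppose now that $\alpha_n=d/\sqrt n\le1$ converges. We claim that some admissible $t_0$ satisfies, for large $n$,
$$\mathsf y-\mathsf x-2\sqrt2\,\alpha_n\sqrt{\mathsf x(1-\mathsf x)}\ge b^2/2. \tag{7.4}$$
If $\lim b>0$, take $t_0$ slightly above $\lim b$. Then $\mathsf x$ is as small as we like and $\mathsf y\ge b^2$. If $b\to0$, take $t_0=1/2$. Then
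$$\mathsf x=\tfrac15-\tfrac{26}{25}b+O(b^2),\qquad \mathsf y-\mathsf x=\tfrac85b-\tfrac{43}{25}b^2+O(b^3),\qquad 2\sqrt2\,\alpha_n=4b+O(b^3),$$
so the left side of (7.4) is $\frac75b^2+O(b^3)$.

For $i=\lfloor n\mathsf x\rfloor$ we have $i+\sqrt{2dn}\,P^1_\sigma(\frac i{n+1})\ge h_1(i)$. Theorem 2.3 applies, and $S/\sqrt{2dn}\to0$. With (7.3) and (7.4) we obtain
$$\|P_\sigma-\Lambda\|\ge\frac{nb^2}{2\sqrt{2dn}}-o_P(1).$$
Since $b^2\ge\frac25\alpha_n^2$, the main term is at least $\Delta_n/10$. ∎

### 7.5 Proof of Theorem 2.2

If $\alpha=0$, Theorem 2.1(a) gives $\max_i|\sigma(i)-i|=O_P(d\sqrt n)=o_P(n)$.

Suppose $\alpha\ge2$. By [DZ], a uniform permutation lies in $\mathrm{Av}_n^{\lfloor a\sqrt n\rfloor}$ with probability $e^{-(I(a)+o(1))n}$ for $a<2$, where $I(a)\to0$ as $a\uparrow2$. So our conditioning has probability $e^{-o(n)}$. The number of points in a fixed rectangle is hypergeometric before conditioning, and it deviates from its mean by $\varepsilon n$ with probability at most $2e^{-c\varepsilon^2n}$. The limit is therefore Lebesgue measure.

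Let $0<\alpha<2$ and $x+y\ne1$. In the Poisson model, moving the corner of a quadrant by $O(n^{-1/2})$ changes its number of points by $O_P(\sqrt n)$. Apply Proposition 6.3, (5.1) and Lemma 7.1(a), using $\mathcal E$ if $x+y<1$ and $\mathcal E'$ if $x+y>1$. Since $n/T^2=b^2(2-b^2)$, the mass of $[0,x]\times[y,1]$ converges in probability to $\mathcal M(x,y)/(b^2(2-b^2))$. These masses determine a limiting permuton, and Proposition 6.3 gives its density. ∎

## 8. The position operator

### 8.1 Orthogonal polynomials

Give the unit circle the weight $e^{T(\zeta+1/\zeta)}$. Let $\Phi_k$ be the monic orthogonal polynomials. Put
$$\psi_k=(-1)^k\Phi_k/\|\Phi_k\|,\qquad a_k=(-1)^k\Phi_k(0),\qquad b_k=\sqrt{1-a_k^2}.$$
We have $a_0=1$ and $a_k<1$ for $k\ge1$. Also $a_k>0$, since it is the ratio $\det[I_{i-j+1}(2T)]/\det[I_{i-j}(2T)]$ of two $k\times k$ Karlin–McGregor determinants.

By [Si, §4.1], the entries $M_{jk}=\langle\psi_j,\zeta\psi_k\rangle$ are
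$$M_{jk}=a_ja_{k+1}b_{j+1}\cdots b_k\quad(j\le k),\qquad M_{k+1,k}=-b_{k+1},$$
and the others vanish. Multiplication by $1/\zeta$ has the transposed entries. The operator $\partial=\zeta\,d/d\zeta$ is upper triangular with $\partial_{kk}=k$. Integration by parts gives $\partial_{jk}=T(M_{kj}-M_{jk})$ for $j<k$.

**Lemma 8.1.** *Fix $\delta>0$. Uniformly for $k\le(2-\delta)T$,*
$$a_k=\sqrt{1-k/2T}\,(1+O(T^{-2})),\qquad b_k=\sqrt{k/2T}\,(1+O(T^{-2})).$$

*Proof.* The diagonal of the identity $[\partial,\zeta]=\zeta$ says that $Tb_k^2(1+a_{k-1}a_{k+1})$ increases by $a_ka_{k+1}$ from $k$ to $k+1$. Equivalently, $Tb_k^2(a_{k-1}+a_{k+1})/a_k$ increases by $1$. This gives the discrete Painlevé II equation of [PS]:
$$Tb_k^2(a_{k-1}+a_{k+1})=ka_k. \tag{8.1}$$
With $\bar a_k=\sqrt{1-k/2T}$, the second difference is therefore
$$\Delta a_k=2a_k(a_k^2-\bar a_k^2)/b_k^2\qquad(1\le k\le2T).$$
At a negative minimum of $a_k-\bar a_k^2$ we would have $\Delta a_k\ge0$ and $a_k<\bar a_k$, which is impossible. So $a_k\ge\bar a_k^2$.

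On $[1,k_1]$, with $k_1=\lfloor(2-\delta/2)T\rfloor$, it follows that $\Delta a_k$ is $a_k-\bar a_k$ times a factor bounded below by a positive constant. Also $\Delta\bar a_k=O(T^{-2})$. Fix $k_0\le(2-\delta)T$. The function
$$\pm(a_k-\bar a_k)-(k-k_0)^2/(k_1-k_0)^2$$
is nonpositive at $0$ and at $k_1$. At an interior maximum we have $\pm\Delta a_k\le CT^{-2}$, and hence $\pm(a_k-\bar a_k)\le CT^{-2}$. This proves the first estimate at $k_0$. The second follows from (8.1). ∎

### 8.2 Cumulants

Identify the site $u\in\mathbb Z$ with $\zeta^{-u}$. Free evolution up to the point $p$ is then multiplication by $e_p=\exp(Tx/\zeta+Ty\zeta)$, and $e_{(1,1)}$ is our weight. On functions holomorphic in $\mathbb C\setminus\{0\}$ define
$$Y_p=e_p^{-1}(-\partial)e_p=-\partial+Tx/\zeta-Ty\zeta,\qquad g(Y_p)=e_p^{-1}g(-\partial)e_p.$$
For $j<k$ the entries of $Y=Y_p$ are
$$\begin{aligned}
Y_{jk}&=T(1-y)M_{jk}+T(1-x)b_k\mathbf 1_{k=j+1},\\
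Y_{kj}&=TxM_{jk}+Tyb_k\mathbf 1_{k=j+1},\\
Y_{kk}&=-k+T(x-y)a_ka_{k+1}.
\end{aligned} \tag{8.2}$$
All off-diagonal entries are nonnegative.

To *freeze* (8.2) at $\beta$, replace every $b_m$ by $\beta$, every $a_m$ by $\sqrt{1-\beta^2}$, and the term $-k$ by $-2T\beta^2$. The result is a Toeplitz matrix on $\mathbb Z$. Summing geometric series shows that its symbol $\sum_kY_{jk}t^{k-j}$ is $T\xi_\beta(t)$ for $\beta<|t|<1/\beta$. Here $\xi_\beta$ is (2.1) with $\beta$ in place of $b$.

Let $\Pi_k$ be the orthogonal projection onto polynomials of degree below $k$, and put $\Pi=\Pi_d$.

**Lemma 8.2.** *Let $p_1\le\dots\le p_m$, and let $g_1,\dots,g_m$ grow at most exponentially on $\mathbb Z$. The joint cumulant of the sums $\sum_lg_a(X_l(p_a))$ is*
$$(-1)^{m-1}\sum\operatorname{Tr}\prod_a g_a(Y_{p_a})\,(\Pi-\mathbf 1_{a'<a}). \tag{8.3}$$
*The sum is over the $m$-cycles $a\mapsto a'$, and the product is taken in cyclic order.*

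*Proof.* By the Karlin–McGregor formula, the joint law of the $X(p_a)$ is a product of determinants. The Eynard–Mehta theorem [BR] says that it is determinantal. The Gram matrix in that theorem is the Gram matrix of $1,\dots,\zeta^{d-1}$ for our weight. So the kernel between levels $a$ and $a'$ is the matrix of
$$e_{p_a}(\Pi-\mathbf 1_{a'<a})e_{p_{a'}}^{-1}$$
in the basis $\zeta^{-u}$. The cumulants of a determinantal process are the cyclic sums (8.3). Every cycle contains a factor $\Pi$ and the Laurent coefficients decay superexponentially, so all sums converge. ∎

### 8.3 Truncation

Put $\hat Y_p=(Y_p-T(x-y))/W$. Fix $\delta>0$ and let $D=d+\lceil\delta d\rceil$. To *truncate* is to replace each $\hat Y_p$ by $\Pi_D\hat Y_p\Pi_D$.

**Lemma 8.3.** *Let $\vartheta>1$ satisfy $\vartheta\sqrt{D/2T}\le1-\delta$. Consider the trace of a product of at least one factor $\Pi$ and $r$ factors $\hat Y_{p_i}$. Truncation changes it by at most*
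$$d\,\big(C\vartheta(1+r/d)\big)^r\,\vartheta^{-\delta d}.$$
*Suppose instead that $\vartheta$ is fixed and the factors are a fixed number of exponentials $e^{s_i\hat Y_{p_i}}$, with complex $s_i=O(d^{2/3})$. Then the change is $O(e^{-cd})$.*

*Proof.* Let $V_k=\operatorname{span}(\zeta^{-k},\dots,\zeta^k)$ for $k\ge d$. On polynomials of degree at most $2k$ we have $\|\zeta-1\|\le C\sqrt{k/T}$. This follows from Lemma 8.1 and the Schur test if $k\le T/20$, and it is trivial otherwise. On the same space, the formula for $\partial_{jk}$ gives $\|\partial\|\le2k+C\sqrt{kT}$. Conjugating by the unitary $\zeta^k$, we see that $\hat Y$ maps $V_k$ into $V_{k+1}$ with norm at most $Ck/d$.

On the range of $\Pi_D$ use the norm $\|f\|_\vartheta=\sum_k\vartheta^{k-d}|\langle\psi_k,f\rangle|$. By (8.2) and Lemma 8.1, the truncated $\hat Y$ has norm at most $C\vartheta$. Summing squares of the entries of $M$ gives
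$$\|(1-\Pi_D)\zeta^{-1}\psi_k\|=a_kb_{k+1}\cdots b_D.$$
Hence $\|(1-\Pi_D)\hat Yf\|\le C\vartheta^{1+d-D}\|f\|_\vartheta$.

Rotate the product so that it acts first by $\Pi$, and apply it to $\psi_k$ with $k<d$. Telescope the difference according to the first factor that leaves the range of $\Pi_D$. The earlier factors are bounded in $\|\cdot\|_\vartheta$, and the later ones act on $V_{D+r}$. This gives the first claim. For the second, expand the exponentials and use
$$\sum_r\frac{(Cd^{2/3})^r(1+r/d)^r}{r!}=e^{O(d^{2/3})}.\qquad∎$$

From now on $Y$ denotes the truncated matrix. Conjugating it by $\operatorname{diag}(t^k)$ multiplies $Y_{jk}$ by $t^{k-j}$. We call this *tilting*. It commutes with $\Pi$.

## 9. Proofs of the results about the Poissonized walk

### 9.1 The number of points

*Proof of Proposition 6.1.* We have $N=\sum_l\nu_l(1,0)$. By (8.2), Lemma 8.2 and Lemma 8.1,
$$\mathbb EN=T\sum_{k<d}a_ka_{k+1}=Td-d^2/4+O(1).$$
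Weighting $\pi$ by $e^{sN}$ replaces $T$ by $Te^{s/2}$. Integrating in $s$ gives, for small $s$,
$$\log\mathbb Ee^{sN}=2dT(e^{s/2}-1)-sd^2/4+O(|s|).$$
Take $s$ of order $n^{-1/2}$. ∎

### 9.2 Rigidity

*Proof of Proposition 6.2.* Take $\delta=1/2$ and $b_0$ small. Fix $p$ with $r=x+y\in[32d/T,\,2-32d/T]$. Write $w=w(p)$ and $\tilde X_l=X_l(p)-T(x-y)$.

Tilt $Y-T(x-y)$ by $t=\sqrt{r/(2-r)}$. For $k\le D$ we have $b_k^2\le d/T$, so $b_kt^{\pm1}\le1/4$. By (8.2) and Lemma 8.1 the tilted matrix is $J+E$. Here $J$ is symmetric and tridiagonal with zero diagonal, $E$ is real, and
$$J_{k-1,k}=\frac w2\sqrt{k/d},\qquad|E_{jk}|\le Cd\,4^{-|j-k|}. \tag{9.1}$$
Choose $C_0\ge32$ so that $\eta\ge2\|E\|$. Put $s_0=d^{2/3}/W$, so that $s_0\eta\ge d^{1/15}$. In Steps 1–3, "likely" means with probability $1-O(d^{-R})$ for every $R$, uniformly in $p$.

*Step 1: the extreme particles.* Let $|E|$ be the entrywise absolute value. For $0\le\varepsilon\le1$,
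$$\sum_k(J+|E|)_{jk}e^{\varepsilon(k-j)}\le w\cosh\varepsilon\,\Big(1+\frac{j+1-d}{2d}\Big)+Cd.$$
Let $\varepsilon(s)$ and $m(s)$ start at $0$ and solve
$$\varepsilon'=\frac{w\cosh\varepsilon}{2d},\qquad m'=w\cosh\varepsilon+Cd.$$
Then $f_s(j)=\exp(\varepsilon(s)(j+1-d)+m(s))$ satisfies $\partial_sf\ge(J+|E|)f$, so it dominates the row sums of $e^{s(J+|E|)}$. Up to time $s_0$ we have $\varepsilon=O(d^{-1/3})$. Lemmas 8.2 and 8.3 give
$$\mathbb Ee^{s_0\tilde X_1}\le Cd\,e^{s_0(w+Cd)}.$$
By Markov's inequality and symmetry, it is likely that $|\tilde X_l|\le w+C\eta$ for all $l$.

*Step 2: the Stieltjes transform.* Let $\operatorname{Im}u\ge\eta$ and $G(u)=\sum_l(u-\tilde X_l)^{-1}$. Let $J_d,E_d$ be the compressions to the range of $\Pi$. We claim that for every $m$,
$$\big\|G(u)-\operatorname{Tr}(u-J_d-E_d)^{-1}\big\|_{L^m}\le C_m/\operatorname{Im}u. \tag{9.2}$$
Put $g(v)=-i\int_0^{s_0}e^{is(u-v)}ds$. On the real line, $g$ differs from $(u-v)^{-1}$ by $O(e^{-d^{1/15}/2}/\operatorname{Im}u)$. The same bound holds for the difference between $g(J+E)$ and $\mathsf R=(u-J-E)^{-1}$. Also $\|\mathsf R\|\le2/\operatorname{Im}u$.

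By Lemmas 8.2 and 8.3, the joint cumulants of order $m$ of $\sum g(\tilde X_l)$ and its conjugate are therefore given by (8.3) with the resolvents at $u$ and $\bar u$. The error is $O((\operatorname{Im}u)^{-m})$.

The product form of $M_{jk}$ shows that each off-diagonal block of $Y$ with respect to $\Pi$ has rank at most $2$. So $[\Pi,\mathsf R]$ has rank at most $4$. For $m\ge2$, every cycle contains a resolvent between a factor $\Pi$ and a factor $\Pi-1$. Its trace is thus $O((\operatorname{Im}u)^{-m})$. For $m=1$, the matrix $\Pi\mathsf R\Pi-(u-J_d-E_d)^{-1}$ has rank at most $2$ and norm at most $4/\operatorname{Im}u$. This proves (9.2).

*Step 3: counting particles.* Let $u=e+i\eta$ with $|e|\le w$. Put
$$\mathsf R_0=(u-J_d)^{-1},\qquad I=-\operatorname{Im}\operatorname{Tr}\mathsf R_0=\eta\|\mathsf R_0\|_{HS}^2.$$
The Neumann series gives $|\operatorname{Tr}(u-J_d-E_d)^{-1}-\operatorname{Tr}\mathsf R_0|\le I$. It also gives
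$$|\operatorname{Im}\operatorname{Tr}\log(1-\mathsf R_0E_d)|\le C\eta I.$$
Indeed, the first-order term is at most $\|E\|I$ because $E$ is real, and the term of order $k\ge2$ is at most $2^{-k}\eta I$.

Integrate (9.2) vertically from height $\eta$ to height $d^2W$. At the top, each argument is $\pi/2+O(d^{-2})$ by Step 1. So it is likely that
$$\eta\,|G(u)-\operatorname{Tr}\mathsf R_0|+\Big|\sum_l\arg(u-\tilde X_l)-\operatorname{Im}\operatorname{Tr}\log(u-J_d)\Big|\le C\eta I+Cd^{1/20}.$$
For real $v$ we have the elementary bound (Pleijel's inequality)
$$\Big|\pi\mathbf 1_{v>e}-\arg(u-v)+\eta\operatorname{Re}\frac1{u-v}\Big|\le C\eta\,\Big|\operatorname{Im}\frac1{u-v}\Big|.$$
Sum it over the particles and over the eigenvalues of $J_d$. It shows that $\mathcal N(e)=\#\{l:\tilde X_l>e\}$ is within $C\eta I+Cd^{1/20}$ of the number of eigenvalues above $e$.

These eigenvalues are $w/(2\sqrt d)$ times the zeros of the Hermite function that solves $f''+Qf=0$ with $Q=d+\frac12-\frac{v^2}4$. Its Prüfer angle has derivative $\sqrt Q+O(|Q'|/Q)$. An interval in $\{Q\ge1\}$ therefore contains $\pi^{-1}\int\sqrt Q+O(\log d)$ zeros, and there are $d$ zeros in all. So the number of eigenvalues above any real $e$ is $d\,\mathsf F(2e/w)+O(\log d)$. In particular,
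$$\eta I\le Cd\,\frac\eta w\sqrt{\frac{w-|e|+\eta}w}+C\log d.$$

Let $K$ be a large constant. Since $d(\eta/w)^{3/2}\ge cd^{1/10}$, it is likely that for all $e\in\eta\mathbb Z$ with $|e|\le w-K\eta$,
$$d\,\mathsf F\Big(\frac{2(e+K\eta)}w\Big)+1\le\mathcal N(e)\le d\,\mathsf F\Big(\frac{2(e-K\eta)}w\Big)-1 .$$
Together with Step 1, this gives $|\tilde X_l-\gamma_lw/2|\le C\eta$ for all $l$. Since $|\nu_l-X_l|\le d$, the required estimate is likely at $p$. The excluded values of $r$ follow by monotonicity, on moving $p$ by $32d/T$ horizontally and vertically.

*Step 4: all points at once.* Choose $k_0$ with $2^{k_0}\asymp d^{10}$. A union bound covers the grid of mesh $2^{-k_0}$. We have $|w(p)-w(p')|\le CW|p-p'|^{1/2}$, and monotonicity fills in any grid of mesh $O(\eta/T)$. So we may assume $2^{-k_0}>\eta/T$. In that case $T\ge cd^{10}$.

Take $\vartheta=T^{1/5}$ in Lemma 8.3. For $p=(r,0)$ or $(0,r)$ with $r\ge\eta/T$, (9.1) gives
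$$\mathbb E\sum_l\tilde X_l^8=\operatorname{Tr}\Pi(J+E)^8+o(1)\le Cd\,W^8r^4.$$
By Lemma 5.2, the same bound holds for the eighth moment of the largest increment, over $l$, of $\nu_l-T(x-y)$ along a horizontal or vertical segment of length $r$.

Chain through the dyadic grids from mesh $2^{-k_0}$ down to mesh of order $\eta/T$. The sum of the maximal increments has $L^8$ norm at most
$$C\sum_{k\ge k_0}(4^kd)^{1/8}\,W2^{-k/2}\le C\eta/d.$$
Markov's inequality finishes the proof. ∎

### 9.3 The limit shape

*Proof of Proposition 6.3.* Write $b$ for its limit, and let $f$ be a polynomial. The entries of $Y/T$ decay geometrically away from the diagonal. Near an index $k\sim2T\beta^2$ they converge to the entries frozen at $\beta$. By Lemmas 8.2 and 8.3, $T^{-1}\sum_lf(X_l/T)$ has variance $O(1/T)$, and its mean converges to
$$\int f\,d\mathsf m=\int_0^b4\beta\oint_{|t|=1}f(\xi_\beta)\frac{dt}{2\pi it}\,d\beta.$$
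These moments grow at most exponentially, so they define a compactly supported measure $\mathsf m$ of mass $2b^2$. It has density at most $1$, because the $X_l$ are distinct integers.

For every $u$,
$$\sum_l\nu_l^+\ge\sum_l\big[(X_l-u)^+-(1-l-u)^+\big],$$
with equality when $-u$ is the number of positive entries of $\nu$. Hence the limit in the proposition exists, and
$$\mathcal M=\max_u\big[\Psi(u)-u^2/2\big],\qquad\Psi(u)=\int(v-u)^+\,\mathsf m(dv). \tag{9.3}$$
The maximum may be taken over $\mathbb R$, since the function is concave and its critical points lie in $[-2b^2,0]$.

*The density of $\mathsf m$.* Differentiating (2.1) gives
$$\partial_b\xi\cdot t\partial_t\log z-t\partial_t\xi\cdot\partial_b\log z=4b.$$
Integrating in $b$, we obtain
$$\int f'\,d\mathsf m=\frac1{2\pi i}\oint_{|t|=1}f(\xi)\,d\log z .$$
Put $G(u)=\int(u-v)^{-1}\mathsf m(dv)$, and take $f(v)=1/(v-u)$ with $u$ large. The residue theorem gives $G'=-\partial_u\log(z_1z_2)$, where $z_1,z_2$ are the values of $z$ at the two roots of $\xi=u$ outside the unit circle. These roots are near $1/b$ and $\infty$, with $z_1\sim u/(1-y)$ and $z_2\sim-(1-x)/u$. Thus
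$$e^{-G(u)}=-\frac{1-y}{1-x}\,z_1z_2. \tag{9.4}$$
For large $u$ in the upper half-plane, these are exactly the roots in the upper half-plane. No root is real when $\operatorname{Im}u>0$. So (9.4) holds for all such $u$, with $z_1,z_2$ taken at the two upper roots.

Now let $u$ become real, with simple roots. The upper roots become the non-real root in the upper half-plane, if there is one, and the real roots with $\xi'>0$. The function $z=(1-b^2)/(1-bt)-b/t$ preserves the upper half-plane. On the real line we have the following.

- On $(0,b)$, $z<0$ and $\xi$ runs from $+\infty$ to $-\infty$.
- On $(1/b,\infty)$, $z<0$ and $\xi$ runs from $-\infty$ to $+\infty$.
- On $(b,1/b)$ and on $(-\infty,0)$, $z>0$ and $\xi$ has equal infinite limits at the two ends.

So each of the first two intervals contains a root. The remaining two roots are complex conjugate or lie in a common interval. In every case we may label the upper roots so that $z_2<0$ and $\arg z_1=\phi(u)$. Since $-\operatorname{Im}G\in[0,\pi]$, (9.4) shows that $\mathsf m$ has density $\phi/\pi$.

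*The density of the permuton.* Along a root,
$$\partial_xz=-z^{-1}\partial_uz,\qquad\partial_yz=z\,\partial_uz.$$
Sum the resulting identities for $\log z$ and its derivatives over the two upper roots, and take imaginary parts of boundary values. In the sense of distributions,
$$\phi_x=\partial_u\operatorname{Im}z_1^{-1},\qquad\phi_y=\partial_u\operatorname{Im}z_1,\qquad\phi_{xy}=-\phi_{uu}.$$
Likewise $\phi_{xx}$ and $\phi_{yy}$ are second $u$-derivatives of multiples of $\operatorname{Im}z_1^{\mp2}$. The functions $\phi$ and $\operatorname{Im}z_1^k$ are continuous in $(u,x,y)$, and they vanish for large $|u|$. So $\Psi$ is $C^2$, and
$$\Psi_{uu}=-\Psi_{xy}=\phi/\pi,\qquad\Psi_{ux}\Psi_{uy}=-\sin^2\phi/\pi^2.$$

Replace $u^2/2$ by $(1+\varepsilon)u^2/2$ in (9.3). The maximizer is then unique and $C^1$ in $(x,y)$. With $\phi$ evaluated at that maximizer, the maximum $\mathcal M_\varepsilon$ satisfies
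$$-\partial_x\partial_y\mathcal M_\varepsilon=\frac\phi\pi+\frac{\sin^2\phi}{\pi(\pi+\pi\varepsilon-\phi)}.$$
As $\varepsilon\downarrow0$, $\mathcal M_\varepsilon\to\mathcal M$ and the maximizer tends to a solution $u_*$. The right side is bounded, so dominated convergence finishes the proof. ∎

### 9.4 The edge

Put $\rho=\omega\kappa AB/b$, evaluated at $t_0$. Then $W/\rho\asymp\omega^2$ and $S/n\asymp\rho/T$. Write
$$\xi=ABF,\qquad F=x/B^2+(1-y)/A^2-1.$$
At $(x,y)=(\mathsf x(t),\mathsf y(t))$, differentiation gives
$$F=t\partial_tF=0,\qquad(t\partial_t)^2F=2b\kappa\Big(\frac3A+\frac3B-4\Big),\qquad\partial_bF=4\kappa.$$
Let $p=p_a$ and $t=t_a$ be as in Proposition 6.4. It follows that
$$\frac{T\xi}\rho\to-c_a,\qquad\frac{T\,t\partial_t\xi}\rho=O(1),\qquad\frac{T(t\partial_t)^2\xi}\rho\sim2\omega^2,\qquad\frac1\rho\,\partial_k\big(T\xi_{\sqrt{k/2T}}\big)\Big|_{k=d}\sim\frac1\omega. \tag{9.5}$$
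Choose $\delta$ so small that $\sqrt{D/2T}\max(t,1/t)\le1-2\delta$ for large $n$. For $0\le j,k<D$ put
$$H_{jk}=\big(Y_{jk}t^{k-j}-T\xi(t)\delta_{jk}\big)/\rho,\qquad v_j=(j-d)/\omega.$$

**Lemma 9.1.** *Fix $s>0$. If $v_j\to v$ and $v_k\to v'$, then $\omega[e^{sH}]_{jk}$ converges to*
$$\mathcal H_s(v,v')=\frac{e^{s^3/12+s(v+v')/2-(v-v')^2/4s}}{\sqrt{4\pi s}}=\int e^{su}\mathrm{Ai}(u-v)\mathrm{Ai}(u-v')\,du.$$
*There are $c,C>0$ such that, for every $R$ and all large $n$,*
$$\omega[e^{sH}]_{jk}\le C_R\exp\big(Cv_j^+-cv_j^--R|v_j-v_k|\big)\qquad\text{for all }j,k.$$

The function $\mathcal H_s$ is the Feynman–Kac kernel of $\partial_v^2+v$. The equality of its two forms is standard; see [Ok].

*Proof.* Let $L$ be $H$ frozen at $b$. It generates a random walk on $\mathbb Z$. Its jump rates are at most $C\omega^2e^{-c|j-k|}$, and its nearest-neighbour rates are at least $c\omega^2$. By (9.5) it has drift $O(1)$ and variance $(2+o(1))\omega^2$ per unit time.

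Set $H_{jk}=0$ for $k\notin[0,D)$, and let $V=H-L$ in the rows $0\le j<D$. By (8.2) and Lemma 8.1,
$$|V_{jk}|\le C(|v_j|+1/\omega)\,e^{-c|j-k|}. \tag{9.6}$$
Let $U_j$ be the $j$th row sum of $H$. For $j\le d+\delta d/2$, comparison with the matrix frozen at $\sqrt{j/2T}$ gives
$$U_j=\frac T\rho\big(\xi_{\sqrt{j/2T}}(t)-\xi_b(t)\big)+O\big(d^{1/6}(j+1)^{-1/2}\big).$$
The error is $o(1+|v_j|)$. So (9.5) gives $U_j=v_j+o(1)$ for bounded $v_j$. The derivative of $F$ in its parameter is bounded below on $[0,b]$. With (9.6), this gives
$$U_j\le C+Cv_j^+-cv_j^-\qquad\text{for all }j.$$

Let $\mathsf k_r$ be the Markov chain on $[0,D)$ with jump rates $H_{jk}$. By (9.6), the process $v_{\mathsf k_r}$ has drift $O((1+|v|)/\omega)$. Its martingale part has exponential moments of every order, bounded uniformly on $[0,s]$. From a bounded starting point, the martingale central limit theorem shows that it converges to Brownian motion with generator $\partial_v^2$. By Gronwall's inequality, $\sup_{r\le s}|v_{\mathsf k_r}-v_j|$ is at most a constant times the supremum of the martingale's absolute value, plus $C(1+|v_j|)/\omega$.

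The Feynman–Kac formula with potential $U$ now has two consequences. First, the rows of $e^{rH}$ converge weakly to $\mathcal H_r(v,\cdot)$. Second, for $s/2\le r\le s$,
$$\sum_k[e^{rH}]_{jk}\,e^{R|v_k-v_j|}\le C_R\exp(Cv_j^+-cv_j^-). \tag{9.7}$$

To pass to single entries, use
$$e^{sH}=e^{(s-\varepsilon)H}e^{\varepsilon L}+\int_0^\varepsilon e^{(s-r)H}Ve^{rL}\,dr.$$
For $r\le s$ we have
$$\omega[e^{rL}]_{jk}\le C_R\,r^{-1/2}e^{-R|v_j-v_k|}.$$
Indeed, tilting by $e^{\pm R/\omega}$ costs a bounded factor, and the tilted walk has a Poisson summand of mean at least $cr\omega^2$. Taking $\varepsilon=s/2$ and using (9.6) and (9.7) gives the stated bound.

For small $\varepsilon$, the integral contributes $O(\sqrt\varepsilon)$ to $\omega[e^{sH}]_{jk}$. In the first term, $\omega e^{\varepsilon L}$ converges uniformly to the heat kernel by the local central limit theorem. Let $n\to\infty$ and then $\varepsilon\to0$. ∎

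*Proof of Proposition 6.4.* Let $\Xi_a$ be the counting measure of the points
$$\big(X_l(p_a)-T\xi(t_a)\big)/\rho,$$
where $\xi$ is taken at $p_a$. For $s_a>0$, we compute the joint cumulant of the variables $\int e^{s_au}\,\Xi_a(du)$. Repeated points $p_a$ are allowed.

Lemma 8.3 applies, since $W/\rho=O(d^{2/3})$. The scalar normalizations are $e^{O(d^{2/3})}$, so its error is negligible. The tilts around a cycle multiply to
$$\prod_at_a^{k_a-k_{a'}}=\exp\sum_a(\tau_{a'}-\tau_a)v_{k_{a'}}.$$
By Lemma 9.1, each trace in (8.3) converges to
$$\int_{\mathbb R^m}\prod_a\mathcal H_{s_a}(v_a,v_{a'})\,e^{(\tau_{a'}-\tau_a)v_{a'}}\,(\mathbf 1_{v_{a'}<0}-\mathbf 1_{a'<a})\,dv. \tag{9.8}$$
To justify the limit, note that some factor $\Pi$ forces a coordinate $v_{a_0}$ to be negative. Each $v_a^+$ is then at most $\sum_a|v_a-v_{a'}|$. For large $R$, Lemma 9.1 therefore supplies the integrable majorant
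$$C\exp\Big(-c|v_{a_0}|-\sum_a|v_a-v_{a'}|\Big).$$

Suppose that the $\tau_a$ are distinct and the $s_a$ are small compared with their gaps. Insert the Airy formula for $\mathcal H_s$ into (9.8). Fubini's theorem applies, and turns (9.8) into the cyclic integral of the kernel (2.4) against $\prod_ae^{s_au_a}$. So the limit is the joint cumulant of the sums $\sum_le^{s_a\mathcal A_l(\tau_a)}$. Both sides are analytic for $\operatorname{Re}s_a>0$, so this holds for all $s_a>0$. Both sides are also continuous on $\tau_1\le\dots\le\tau_m$. On the Airy side this follows from stationarity, continuity of the paths and finiteness of all moments. So coinciding times are covered too.

Thus the Laplace transforms of all the measures $\mathbb E[\Xi_{a_1}\otimes\dots\otimes\Xi_{a_k}]$ converge to those of the Airy line ensemble. After weighting by $e^{u_1+\dots+u_k}$, these measures converge weakly. Hence all joint moments of the counts of $\Xi_a$ in half-lines $(c,\infty)$ converge. The Airy counts have exponential moments, so the counts converge jointly in law.

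Finally, $\nu_l(p_a)\le0$ says that the $l$th point of $\Xi_a$ is at most $(1-l-T\xi(t_a))/\rho$. This number tends to $c_a$ by (9.5). ∎
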